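\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Continua With Surjective Span Zero Have Span Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every continuum with surjective span zero is shown to have span zero. This
settles a problem of Lelek. For tree-like continua, symmetric span zero gives
the same conclusion.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, a \emph{continuum} is a nonempty compact connected metric
space, and a \emph{map} is a continuous function. A continuum is
\emph{hereditarily indecomposable} if, whenever two of its subcontinua meet, one
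of them contains the other. It is \emph{tree-like} if it can be mapped onto
trees with arbitrarily small fibers. Let $X$ be a continuum, and let $\pi_1$ and
$\pi_2$ be the projections of $X\times X$ onto $X$. For $Z\subset X\times X$, put
$Z^{-1}=\{(y,x):(x,y)\in Z\}$. Call a continuum $Z\subset X\times X$
\emph{off-diagonal} if it contains no point $(x,x)$. One says that $X$ has
\begin{itemize}
\item \emph{semispan zero} if no off-diagonal $Z$ has
$\pi_2(Z)\subset\pi_1(Z)$,
\item \emph{span zero} if no off-diagonal $Z$ has $\pi_1(Z)=\pi_2(Z)$,
\item \emph{surjective semispan zero} if no off-diagonal $Z$ has $\pi_1(Z)=X$,
\item \emph{surjective span zero} if no off-diagonal $Z$ has
$\pi_1(Z)=\pi_2(Z)=X$.
\end{itemize}
The first condition implies the other three, and each of them implies the last.
A.~Lelek defined the span in \cite{lelek64} and its surjective versions in
\cite{lelek77}. He asked whether surjective span zero implies span zero (see
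\cite{lelek77} and the Houston problem book \cite{houston}). We show that it
does.

\begin{theorem}\label{main}
Every continuum with surjective span zero has span zero. In fact, the four
conditions above are equivalent.
\end{theorem}

J.~F.~Davis \cite{davis} considered one more condition: $X$ has \emph{symmetric
span zero} if no off-diagonal $Z$ has $Z=Z^{-1}$. The dyadic solenoid has
symmetric span zero without having span zero. Our second theorem shows that no
such example is tree-like.

\begin{theorem}\label{sym}
If a tree-like continuum $X$ does not have semispan zero, then there is an
off-diagonal continuum $Z\subset X\times X$ with $Z=Z^{-1}$ and $\pi_1(Z)=X$. In
particular, a tree-like continuum with symmetric span zero has span zero.
\end{theorem}

Span has been the main tool for telling tree-like continua from chainable ones.
Chainable continua have span zero \cite{lelek64}. In 1972, W.~T.~Ingram
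\cite{ingram} used this fact to obtain an atriodic tree-like continuum that is
not chainable. In 2011, L.~C.~Hoehn \cite{hoehn} found a non-chainable continuum
with span zero. As for the different versions, Davis \cite{davis} proved in 1984
that span zero and semispan zero are equivalent. H.~Kato, A.~Koyama and
E.~D.~Tymchatyn \cite{kkt} proved in 1991 that continua with surjective span
zero are tree-like. Numerical inequalities between the spans proposed by Lelek
were disproved by Hoehn and A.~Karassev \cite{hk}. In 2016, Hoehn and
L.~G.~Oversteegen \cite{ho16} showed that the pseudo-arc is the only
nondegenerate hereditarily indecomposable continuum with span zero. By Theorems
\ref{main} and \ref{sym}, surjective span zero suffices in their theorem, and so
does symmetric span zero together with tree-likeness. Theorem \ref{main} also
gives the fixed point property for all subcontinua of a continuum with
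surjective span zero, since the graph of a fixed-point-free map is off-diagonal.

One step of our proof follows an idea of P.~Minc \cite{minc}. He started from a version
of D.~P.~Bellamy's fixed-point-free map \cite{bellamy}, inserted crooked folds
as in \cite{mt}, and passed to an inverse limit. The limit is hereditarily
indecomposable, and the absence of fixed points survives. In this step we treat an
off-diagonal continuum $Z$ as he treated the graph of a map. We fold its
projection into a hereditarily indecomposable continuum and carry $Z$ along.
There a theorem of Hoehn and Oversteegen yields a contradiction. Minc works with
a length expanding map on a continuum whose proper subcontinua are arcs. Nothing
of the kind is available here, and the danger is that the two projections of $Z$
lift to different continua. Proposition \ref{join} removes this danger. It
assumes that $X$ can be swept, not necessarily monotonically, by cuts of small
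diameter. Such sweeps go back to the plane strips of Oversteegen and Tymchatyn
\cite{ot82}, and they are central in \cite{ho16} and \cite{ho20}. In Section 3
we show that a tree-like continuum which cannot be swept is approximated by
triods on which two points can change places while staying far apart.

Our argument passes to limits and to minimal subcontinua, and it gives no
estimate. We do not know whether the span of a continuum is bounded by a
constant multiple of its surjective span.

\section{Carrying an off-diagonal continuum through crooked folds}

We regard each continuum as a subset of a nonzero Banach space $\B$ with norm
$|\cdot|$. We write $I=[0,1]$, $d_H$ for the Hausdorff distance, and
$N(K,\delta)$ for the open $\delta$-neighborhood of $K$ in $\B$. A \emph{path}
is a map defined on a compact interval. If $K$ is a continuum, then any two
points of $N(K,\delta)$ are joined in $N(K,\delta)$ by a path whose image is
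within Hausdorff distance $\delta$ of $K$. If $K$ is compact, $\delta_n\to0$ and
$K_n\subset N(K,\delta_n)$ are continua, then a subsequence of $(K_n)$ converges
to a subcontinuum of $K$. This is what we mean by taking a limit of continua.

Two classical properties of a rectangle will be used.
\begin{itemize}
\item[(R1)] A continuum joining the vertical sides meets every continuum joining
the horizontal sides.
\item[(R2)] If a closed set contains no continuum joining the vertical sides,
then its complement contains a path joining the horizontal sides.
\end{itemize}

An \emph{$\e$-sweep} of a continuum $X$ consists of a path $\alpha:I\to\B$ and a
map $\Phi:X\times I\to\mathbb R$ such that, for all $x\in X$ and $t\in I$,
\begin{itemize}
\item[(S1)] $\Phi(x,0)<0<\Phi(x,1)$, and
\item[(S2)] $\Phi(x,t)=0$ implies $|x-\alpha(t)|<\e$.
\end{itemize}
Throughout this section, $X$ is a continuum with the following two properties:
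\begin{itemize}
\item[(A1)] $\dim X\le1$, and
\item[(A2)] $X$ has an $\e$-sweep for every $\e>0$.
\end{itemize}
Our aim is Theorem \ref{swept}, which says that $X$ has semispan zero. We begin
with a well-known form of the mountain climbing principle.

\begin{proposition}\label{zero}
Let $C$ and $D$ be continua, let $c,c'\in C$, and let
$\Psi:C\times D\to\mathbb R$ be a map with $\Psi(c,y)\le0\le\Psi(c',y)$ for all
$y\in D$. Then $\Psi^{-1}(0)$ contains a continuum that projects onto $D$.
\end{proposition}

\begin{proof}
Suppose first that the inequalities are strict, and extend $\Psi$ to
$\B\times\B$. Choose paths $\gamma_n:I\to N(C,1/n)$ from $c$ to $c'$, and paths
$\beta_n:I\to\B$ with $d_H(\beta_n(I),D)\le 1/n$. For large $n$, the function
$(s,t)\mapsto\Psi(\gamma_n(t),\beta_n(s))$ is negative when $t=0$ and positive
when $t=1$. By (R2), its zero set contains a continuum on which $s$ takes all
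values. A limit of the images of these continua under
$(s,t)\mapsto(\gamma_n(t),\beta_n(s))$ has the required property.

In the general case, take $\{c\}\times D$ if $c=c'$. Otherwise apply the strict
case to $\Psi(x,y)+(|x-c|-|x-c'|)/n$ and take a limit.
\end{proof}

The next proposition finds a period of time during which the sweep runs over
almost all of a given subcontinuum, while two points stay on opposite sides of
it.

\begin{proposition}\label{window}
Let $K$ be a subcontinuum of $X$ with $\diam K>2\e$, and let $(\alpha,\Phi)$ be
an $\e$-sweep of $X$. Then there are a closed interval $J\subset I$ and points
$y,y'\in K$ such that $d_H(\alpha(J),K)\le\e$ and
\[
\Phi(y,t)<0<\Phi(y',t)\quad\text{for all }t\in J.
\]
\end{proposition}

\begin{proof}
Let $t_0$ be the greatest $t$ such that $\Phi\le0$ on $K\times\{t\}$. Let $t_1$
be the least $t\ge t_0$ such that $\Phi\ge0$ on $K\times\{t\}$. By (S2), $\Phi$
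cannot vanish on all of $K\times\{t_0\}$, so $t_0<t_1$. If $t_0<t<t_1$, then
$\Phi$ takes both signs on the connected set $K\times\{t\}$, and so it has a
zero there. Hence
\begin{equation}\label{near}
\dist(\alpha(t),K)\le\e\quad\text{for all }t\in[t_0,t_1].
\end{equation}

Put $l=t_1-t_0$. For $u,v\in I$, let $J(u,v)\subset[t_0,t_1]$ be the closed
interval of length $vl$ with left endpoint $t_0+u(1-v)l$, and let
\[
\mu(u,v)=\max_{y\in K}\dist\bigl(y,\alpha(J(u,v))\bigr).
\]
The function $\mu$ is continuous. Since $J(u,0)$ is a point,
$\mu(u,0)\ge\frac12\diam K>\e$. For every $y\in K$, the function $\Phi(y,\cdot)$
has a zero in $J(u,1)=[t_0,t_1]$, so $\mu(u,1)<\e$. By Proposition \ref{zero},
there is a continuum $\Gamma\subset\mu^{-1}(\e)$ on which $u$ takes all values.

Let $\Gamma^-$ be the set of $(u,v)\in\Gamma$ such that, for some $y\in K$, the
function $\Phi(y,\cdot)$ is negative on $J(u,v)$. Define $\Gamma^+$ in the same
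way with ``positive''. Both sets are open in $\Gamma$. For each
$(u,v)\in\Gamma$, some $y\in K$ is at distance $\e$ from $\alpha(J(u,v))$, and
by (S2) the function $\Phi(y,\cdot)$ has no zero in $J(u,v)$. Thus
$\Gamma=\Gamma^-\cup\Gamma^+$. Since $t_0\in J(0,v)$, the points of $\Gamma$
with $u=0$ are not in $\Gamma^+$. Since $t_1\in J(1,v)$, those with $u=1$ are
not in $\Gamma^-$. So both sets are nonempty, and by connectedness they have a
common point $(u,v)$. Take $J=J(u,v)$. Then $d_H(\alpha(J),K)\le\e$ by
\eqref{near} and the equality $\mu(u,v)=\e$.
\end{proof}

\begin{proposition}\label{join}
Let $f_1:C_1\to X$ and $f_2:C_2\to X$ be maps of continua, and let $K$ be a
continuum contained in $f_1(C_1)\cap f_2(C_2)$. Then there is a continuum
$L\subset C_1\times C_2$ such that $f_1(c_1)=f_2(c_2)$ for all $(c_1,c_2)\in L$,
and the set of these common values is $K$.
\end{proposition}

\begin{proof}
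We may assume that $K$ is nondegenerate. Let $0<2\e<\diam K$, take an
$\e$-sweep $(\alpha,\Phi)$, and let $J$, $y$ and $y'$ be given by Proposition
\ref{window}. Both $y$ and $y'$ have preimages in $C_1$ and in $C_2$. By
Proposition \ref{zero}, there is a continuum $D\subset C_1\times J$ that
projects onto $J$ and on which $\Phi(f_1(c_1),t)=0$. By the same proposition,
there is a continuum $D'\subset C_2\times D$ that projects onto $D$ and on which
$\Phi(f_2(c_2),t)=0$.

Let $L_\e$ be the projection of $D'$ to $C_1\times C_2$. On $D'$, both
$f_1(c_1)$ and $f_2(c_2)$ are within $\e$ of $\alpha(t)$, and $t$ takes all
values in $J$. Therefore $|f_1(c_1)-f_2(c_2)|<2\e$ on $L_\e$, and the set
$\{f_1(c_1):(c_1,c_2)\in L_\e\}$ is within Hausdorff distance $2\e$ of $K$. Let
$L$ be a limit of the continua $L_\e$ as $\e\to0$.
\end{proof}

The following reduction is in essence the argument of Davis \cite{davis}.

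\begin{proposition}\label{minimal}
If $X$ does not have semispan zero, then there are a continuum $Y\subset X$ and
an off-diagonal continuum $Z\subset Y\times Y$ such that
\begin{itemize}
\item[(i)] $\pi_1(Z)=\pi_2(Z)=Y$, and
\item[(ii)] neither $\pi_1$ nor $\pi_2$ maps a proper subcontinuum of $Z$ onto
$Y$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the off-diagonal continua one of whose projections contains the other.
This family is nonempty and closed under intersections of chains, so it has a
minimal element $Z$. Replacing $Z$ by $Z^{-1}$ if necessary, assume that
$\pi_2(Z)\subset\pi_1(Z)$, and put $Y=\pi_1(Z)$. Apply Proposition \ref{join} to
$\pi_1|Z$ and the inclusion of $K=\pi_2(Z)$. We get a continuum $Z'\subset Z$
with $\pi_1(Z')=\pi_2(Z)\supset\pi_2(Z')$. By minimality $Z'=Z$, which proves
(i). A subcontinuum of $Z$ with one projection equal to $Y$ belongs to the
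family, which proves (ii).
\end{proof}

We now insert the folds. A map of a continuum onto $Y$ is \emph{irreducible} if
it takes no proper subcontinuum onto $Y$. It is known that every continuum is an
image of a hereditarily indecomposable one \cite{mact}. We give a construction
by folding, which plays the role of \cite[Propositions 2.9 and 2.11]{minc}.

\begin{proposition}\label{fold}
For every continuum $Y$ there are a hereditarily indecomposable continuum $H$
and an irreducible map $p$ of $H$ onto $Y$.
\end{proposition}

\begin{proof}
Let $\zeta:I\to I$ take the values $0,\frac23,\frac13,1$ at the points
$0,\frac13,\frac23,1$ and be linear in between. Let $C$ be a continuum and
$\varphi:C\to I$ a map. By Proposition \ref{zero}, the set
$\{(c,t)\in C\times I:\varphi(c)=\zeta(t)\}$ contains a continuum that projects
onto $C$. Call it a \emph{fold of $C$ along $\varphi$}.

Starting with $Y_0=Y$, construct an inverse sequence in which $Y_{n+1}$ is a
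fold of $Y_n$ and the bonding map is the projection. As soon as $Y_k$ is
defined, fix a countable uniformly dense set $\mathcal F_k$ of maps $Y_k\to I$.
By a diagonal enumeration, we can arrange that for each $k$ and each
$\varphi\in\mathcal F_k$, some $Y_n$ with $n\ge k$ is folded along the
composition of $\varphi$ with the bonding map $Y_n\to Y_k$. Let $Y_\infty$ be
the inverse limit, with projections $p_k$ onto $Y_k$. Then for each
$\varphi\in\mathcal F_k$ there is a map $\tau:Y_\infty\to I$ with
$\varphi\circ p_k=\zeta\circ\tau$.

Suppose that subcontinua $H_1$ and $H_2$ of $Y_\infty$ meet and neither contains
the other. For some $k$, the same is true of $A_1=p_k(H_1)$ and $A_2=p_k(H_2)$.
Choose $x_1\in A_1\setminus A_2$ and $x_2\in A_2\setminus A_1$. There is a map
$Y_k\to I$ that is $0$ at $x_1$, is $1$ at $x_2$, is at most $\frac12$ on $A_1$,
and is at least $\frac12$ on $A_2$. Take $\varphi\in\mathcal F_k$ at distance
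less than $\frac16$ from this map, and let $\tau$ correspond to $\varphi$.

On $H_1$, the function $\zeta\circ\tau$ is everywhere less than $\frac23$ and
somewhere less than $\frac13$. So $\tau$ omits the value $\frac13$ on $H_1$ and
takes a smaller value there. It follows that $\tau<\frac13$ on $H_1$. In the
same way, $\tau>\frac23$ on $H_2$. This is impossible, because $H_1$ meets
$H_2$. Thus $Y_\infty$ is hereditarily indecomposable. Let $H$ be a minimal
subcontinuum of $Y_\infty$ with $p_0(H)=Y$, and let $p=p_0|H$.
\end{proof}

\begin{lemma}\label{lift}
Let $Y$ and $Z$ be as in Proposition \ref{minimal}, and let $p$ be an
irreducible map of a continuum $H$ onto $Y$. Then there is a continuum
$\widetilde Z\subset H\times H$ such that both projections of $\widetilde Z$ are
equal to $H$, and $(p(u),p(v))\in Z$ for all $(u,v)\in\widetilde Z$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{join} to $\pi_1|Z$ and $p$, with $K=Y$. We get a
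continuum $L_1$ of pairs $(z,u)\in Z\times H$ with $\pi_1(z)=p(u)$, on which
$\pi_1(z)$ takes all values in $Y$. By Proposition \ref{minimal}(ii), $L_1$
projects onto $Z$. Hence $(z,u)\mapsto\pi_2(z)$ maps $L_1$ onto $Y$.

Apply Proposition \ref{join} to this map and $p$, again with $K=Y$. We get a
continuum $L_2$ of triples $(z,u,v)\in Z\times H\times H$ with $z=(p(u),p(v))$,
on which $\pi_2(z)$ takes all values in $Y$. As before, $L_2$ projects onto $Z$.
Let $\widetilde Z$ be the projection of $L_2$ to $H\times H$. By Proposition
\ref{minimal}(i), $p$ maps each projection of $\widetilde Z$ onto $Y$. Since $p$
is irreducible, both projections are equal to $H$.
\end{proof}

We need the following result of Hoehn and Oversteegen. It is
\cite[Theorem 20]{ho16}, in the form given in \cite[Theorem 6]{ho20}.

\begin{theorem}[Hoehn and Oversteegen]\label{HO}
Let $H$ be a hereditarily indecomposable continuum, and let $q$ be a map of $H$
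to a graph $G$. If an open set $U\subset G\times(0,1)$ separates $G\times\{0\}$
from $G\times\{1\}$ in $G\times I$, then there is a map $\tau:H\to I$ with
$(q(u),\tau(u))\in U$ for all $u\in H$.
\end{theorem}

A \emph{$\delta$-model} of a continuum $X$ consists of a graph $G$, a map $f$ of
$X$ onto $G$, and a map $g:G\to\B$ with $|g(f(x))-x|<\delta$ for all $x\in X$.
Nerves of fine open covers provide $\delta$-models of a one-dimensional
continuum for all $\delta>0$. For a tree-like continuum, $G$ can be taken to be
a tree.

\begin{theorem}\label{swept}
A continuum $X$ satisfying {\rm(A1)} and {\rm(A2)} has semispan zero.
\end{theorem}

\begin{proof}
Suppose not. Take $Y$ and $Z$ from Proposition \ref{minimal}, $H$ and $p$ from
Proposition \ref{fold}, and $\widetilde Z$ from Lemma \ref{lift}. Choose $\e>0$
so that $|x-y|>4\e$ for all $(x,y)\in Z$.

Let $(\alpha,\Phi)$ be an $\e$-sweep of $X$, and extend $\Phi$ to $\B\times I$.
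By compactness, there is a positive $\delta<\e$ such that (S1) and (S2) hold for
all $x\in N(X,\delta)$. Let $(G,f,g)$ be a $\delta$-model of $X$. The open set
\[
U=\{(x,t)\in G\times(0,1):|g(x)-\alpha(t)|<\e\}
\]
contains all zeros of $\Phi(g(x),t)$, so it separates $G\times\{0\}$ from
$G\times\{1\}$. Theorem \ref{HO}, applied to $q=f\circ p$, gives a map
$\tau:H\to I$ with
\[
|p(u)-\alpha(\tau(u))|<2\e\quad\text{for all }u\in H.
\]
A point at which $\tau$ is maximal occurs both as a first and as a second
coordinate in $\widetilde Z$. Since $\widetilde Z$ is connected,
$\tau(u)=\tau(v)$ for some $(u,v)\in\widetilde Z$. Then $|p(u)-p(v)|<4\e$,
although $(p(u),p(v))\in Z$.
\end{proof}

Lemma \ref{lift} uses only the irreducibility of $p$. A reader who does not need
the hereditarily indecomposable continuum may therefore bypass Proposition
\ref{fold} and Theorem \ref{HO}. One takes for $H$ a minimal continuum in
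$\Phi^{-1}(0)\cap(Y\times I)$ that projects onto $Y$, and for $\tau$ the second
coordinate. For related arguments concerning weakly chainable continua, see
\cite{ot84}.

\section{The main results}

It remains to treat the continua to which Theorem \ref{swept} does not apply. In
this section $X$ is an arbitrary continuum, and we obtain off-diagonal continua
by comparing paths close to $X$.

Let $a:J\to\B$ and $b:J'\to\B$ be paths. A \emph{tracing} of $a$ on $b$ is a
continuum $L\subset J\times J'$ that projects onto $J$. Its \emph{error} is the
maximum of $|a(s)-b(t)|$ over $(s,t)\in L$. Let $e(a,b)$ be the least error of a
tracing of $a$ on $b$; the minimum is attained by compactness. Note that
$e(a,b)=0$ if $a$ is a subpath of $b$, that reparametrizing $a$ or $b$ by a
homeomorphism does not change $e(a,b)$, and that $e(a,b)\le\sup|a-b|$ if $J=J'$.

\begin{proposition}\label{trace}
Let $a$, $b$ and $c$ be paths.
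\begin{itemize}
\item[(i)] $e(a,c)\le e(a,b)+e(b,c)$.
\item[(ii)] If $e(a,b)>\e$, then the set $\{(s,t):|a(s)-b(t)|>\e\}$ contains a
path along which $t$ runs from one end of the domain of $b$ to the other.
\end{itemize}
\end{proposition}

\begin{proof}
Let $L$ be a tracing of $a$ on $b$, and $L'$ a tracing of $b$ on $c$. Apply
Proposition \ref{zero} to the function $((t',u),(s,t))\mapsto t'-t$ on
$L'\times L$, using two points of $L'$ at which $t'$ is least and greatest. The
pairs $(s,u)$ coming from the resulting continuum form a tracing of $a$ on $c$,
whose error is at most the sum of the errors of $L$ and $L'$. This proves (i).
Part (ii) is (R2).
\end{proof}

\begin{proposition}\label{pair}
Let $\e>0$. Suppose that for every $\delta>0$ there are paths $a$ and $b$, with
images within Hausdorff distance $\delta$ of $X$, such that $e(a,b)>\e$ and
$e(b,a)>\e$. Then $X$ does not have surjective span zero.
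\end{proposition}

\begin{proof}
By Proposition \ref{trace}(ii), the set $\{(s,t):|a(s)-b(t)|>\e\}$ contains a
path joining the horizontal sides of the rectangle and a path joining its
vertical sides. By (R1), their union is a continuum. Map it by $a\times b$ and
take a limit as $\delta\to0$. The limit is off-diagonal, and both its
projections are equal to $X$.
\end{proof}

The next proposition is the theorem of Kato, Koyama and Tymchatyn \cite{kkt}
mentioned in the introduction. For completeness, we derive it from Proposition
\ref{pair}.

\begin{proposition}\label{treelike}
A continuum with surjective span zero is tree-like.
\end{proposition}

\begin{proof}
We start with an observation on an essential map $f$ of a continuum $K$ to a
graph $G$. Triangulate $G$ and give each edge length $1$. Then the projection of
the universal covering tree $\widetilde G$ onto $G$ preserves distances that are
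at most $1$. Extend $f$ to a neighborhood of $K$. For all small $\e$, the map
$f$ is defined on $N(K,2\e)$, and points of this set at distance at most $\e$
have images at distance less than $\frac12$. Call such $\e$ \emph{admissible}.
By a \emph{lift} of a path $a$ in $N(K,2\e)$ we mean a lift of $f\circ a$ to
$\widetilde G$. For admissible $\e$ we have the following.
\begin{itemize}
\item[(L1)] For each positive $\delta<\e$ there is a loop $\ell$ in
$N(K,\delta)$ such that the distance between the ends of a lift of $\ell^n$
tends to infinity with $n$.
\item[(L2)] If $a$ and $b$ are paths in $N(K,2\e)$ and $e(a,b)\le\e$, then each
lift of $a$ lies in the $\frac12$-neighborhood of some lift of $b$.
\end{itemize}
Indeed, $f|N(K,\delta)$ does not lift to $\widetilde G$, because $f|K$ is
essential. So it sends some loop to a nontrivial element of the free group
$\pi_1(G)$, which gives (L1). For (L2), take a tracing with error at most $\e$,
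and choose the lift of $b$ so that the two lifts are less than $\frac12$ apart
at one point of the tracing. Their distance is continuous on the tracing and
takes no value in $[\frac12,1]$. Hence it stays below $\frac12$.

Now suppose that $X$ is not tree-like. We verify the hypothesis of Proposition
\ref{pair} in two cases.

\smallskip\noindent\textbf{Case 1:} $\dim X=1$.
By \cite{cc}, a one-dimensional continuum that is not tree-like has an essential
map to a graph. Let $\e$ be admissible for such a map, let $\delta<\e$, and take
$\ell$ from (L1) with $K=X$. By adding a path traversed there and back, we may
assume that the image of $\ell$ is within Hausdorff distance $\delta$ of $X$.
Let $P:\mathbb R\to N(X,\delta)$ repeat $\ell$ with period $1$, and let
$\widetilde P$ be a lift of $P$.

A subcontinuum $S$ of $\widetilde G$ has a radius $\rho=\frac12\diam S$ and a
center $c$, the midpoint of a longest arc in $S$. For each $x\in\widetilde G$,
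the greatest distance from $x$ to a point of $S$ is $\rho+\dist(x,c)$. Hence, if
$S$ lies in the $\eta$-neighborhood of a continuum $S'$ with radius $\rho'$ and
center $c'$, then
\begin{equation}\label{center}
\rho+\dist(c,c')\le\rho'+\eta .
\end{equation}
In particular, the radius $\rho(s,\lambda)$ and the center $c(s,\lambda)$ of
$\widetilde P([s,s+\lambda])$ are continuous in $(s,\lambda)$. The radius is
periodic in $s$, and it tends to infinity with $\lambda$ uniformly in $s$.
Choose $\rho_0$ and $\Lambda$ with $\rho(s,1)<\rho_0<\rho(s,\Lambda)$ for all
$s$.

By Proposition \ref{zero}, there is a continuum in $[0,n]\times[1,\Lambda]$ on
which $\rho=\rho_0$ and $s$ takes all values. The corresponding centers form a
connected set that comes within $\rho_0$ of both $\widetilde P(0)$ and
$\widetilde P(n)$. For large $n$, two of these centers are at distance exactly
$1$, and so are their images in $G$. Let $a$ and $b$ be the corresponding
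subpaths of $P$. Each has the same image as $\ell$. If $e(a,b)\le\e$ or
$e(b,a)\le\e$, then (L2) and \eqref{center} show that the images of the two
centers in $G$ are at most $\frac12$ apart. So $e(a,b)>\e$ and $e(b,a)>\e$.

\smallskip\noindent\textbf{Case 2:} $\dim X\ge2$.
By the countable sum theorem, at least two points of $X$ have no neighborhood of
dimension at most $1$. So $X$ contains two disjoint compact sets of dimension at
least $2$. Such a set has a closed subset with an essential map to the circle,
and this map is essential on some component (see \cite{hw} and \cite{kur}). Thus
$X$ contains disjoint continua $K_1$ and $K_2$ with essential maps $f_1$ and
$f_2$ to the circle. Let $\e$ be admissible for both maps, with
$3\e<\dist(K_1,K_2)$. For $\delta<\e$, take a loop $\ell_i$ in $N(K_i,\delta)$
from (L1). Let $d_i$ be a path that ends at the base point of $\ell_i$ and whose
image is within Hausdorff distance $\delta$ of $X$. Let $a_i$ be $d_i$ followed
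by $\ell_i^n$.

Suppose that $e(a_1,a_2)\le\e$. Then $\ell_1^n$ can be traced with error at most
$\e$ on a subpath $b$ of $a_2$ that stays within $\e+\delta$ of $K_1$. Such a
subpath misses $\ell_2$, so it is a subpath of $d_2$. The map $f_1\circ d_2$ is
uniformly continuous on the compact set $\{t:\dist(d_2(t),K_1)\le\e+\delta\}$.
Hence the diameter of a lift of $b$ has a bound independent of $n$. For large
$n$ this contradicts (L1) and (L2). By symmetry, $e(a_1,a_2)>\e$ and
$e(a_2,a_1)>\e$ for large $n$.
\end{proof}

We turn to tree-like continua.

\begin{proposition}\label{getsweep}
Let $(T,f,g)$ be a $\delta$-model of $X$, where $T$ is a tree. Suppose that a
path $\alpha:I\to\B$ satisfies $e(g\circ a,\alpha)\le r$ for every path $a$ in
$T$. Then $X$ has an $(r+\delta)$-sweep.
\end{proposition}

\begin{proof}
Prolonging $\alpha$ preserves the hypothesis, so we may assume that $\alpha(0)$
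and $\alpha(1)$ are farther than $r$ from $g(T)$. The set
\[
M=\{(x,t)\in T\times I:|g(x)-\alpha(t)|\le r\}
\]
is nonempty and closed, and it misses $T\times\{0,1\}$. Let $V$ be the component
of its complement that contains $T\times\{0\}$. Then $V$ is open and path
connected.

Suppose that a path $s\mapsto(a(s),\tau(s))$ in $V$ joins $T\times\{0\}$ to
$T\times\{1\}$. By (R1), the graph of $\tau$ meets every tracing of $g\circ a$
on $\alpha$. This gives $e(g\circ a,\alpha)>r$, contrary to the hypothesis. So
$V$ misses $T\times\{1\}$. Let $\Psi$ be equal to $-\dist(\cdot,M)$ on $V$ and
to $\dist(\cdot,M)$ elsewhere. It is continuous, because the boundary of $V$
lies in $M$. Then $\alpha$ and $\Phi(x,t)=\Psi(f(x),t)$ form the required sweep.
\end{proof}

A \emph{ray} is a bounded map $R:[0,\infty)\to\B$. For a positive integer $n$,
let $R_n=R|[0,n]$. Define
\[
w(R)=\inf_m\,\sup_n\,e(R_n,R_m).
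\]
This number measures how far $R$ is from being traceable on a finite part of
itself. Clearly, $w(R)=0$ if $R$ is eventually constant. By Proposition
\ref{trace}(i),
\begin{equation}\label{lip}
|w(R)-w(R')|\le2\sup|R-R'|.
\end{equation}

\begin{proposition}\label{half}
For every ray $R$ and every path $\alpha$, we have
$w(R)\le2\sup_n e(R_n,\alpha)$.
\end{proposition}

\begin{proof}
Let $r=\sup_n e(R_n,\alpha)$. Choose a tracing of $R_n$ on $\alpha$ with error
at most $r$, and let $J_n$ be its projection to the domain of $\alpha$. Then
$e(\alpha|J_n,R_n)\le r$, and $e(R_k,\alpha|J_n)\le r$ for $k\le n$. Along a
subsequence, the intervals $J_n$ converge to an interval $J$, possibly a point.
Along it, $e(\alpha|J_n,\alpha|J)$ and $e(\alpha|J,\alpha|J_n)$ tend to $0$.
Hence $e(R_k,\alpha|J)\le r$ for all $k$, and so
\[
\sup_k e(R_k,R_n)\le r+e(\alpha|J,\alpha|J_n)+r.
\]
The right side tends to $2r$ along the subsequence.
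\end{proof}

Suppose that $a:[0,k]\to\B$ and $b:[0,l]\to\B$ are paths with $a(0)=b(0)$. Let
$a\vee b$ be the path on $[-k,l]$ equal to $a(-s)$ for $s\le0$ and to $b(s)$ for
$s\ge0$.

\begin{proposition}\label{escape}
Let $R$, $R'$ and $S$ be rays such that $R(0)=R'(0)$ and
\[
w(S)>2\max\{w(R),w(R')\}+2\e .
\]
Then there is an $n$ such that $e(S_n,R_k\vee R'_l)>\e$ for all $k$ and $l$.
\end{proposition}

\begin{proof}
Choose $r>\max\{w(R),w(R')\}$ with $w(S)>2(r+\e)$. There is an $m$ such that
$e(R_k,R_m)\le r$ and $e(R'_k,R'_m)\le r$ for all $k$.

The corresponding tracings can be chosen to contain $(0,0)$. For $k\le m$, use
the diagonal. For $k>m$, any tracing in $[0,k]\times[0,m]$ meets the diagonal of
$[0,m]^2$ by (R1), and adding this diagonal does not increase the error. Reflect
the tracing of $R_k$ through $(0,0)$ and unite it with the tracing of $R'_l$.
This shows that the path $\alpha=R_m\vee R'_m$ satisfies
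\[
e(R_k\vee R'_l,\alpha)\le r\quad\text{for all $k$ and $l$}.
\]
By Proposition \ref{half}, $e(S_n,\alpha)>r+\e$ for some $n$. The conclusion
follows from Proposition \ref{trace}(i).
\end{proof}

\begin{lemma}\label{three}
Suppose that $X$ has no $128\e$-sweep. Let $(T,f,g)$ be a $\delta$-model of $X$,
where $T$ is a tree and $\delta<64\e$. Then there are paths $b_1$, $b_2$ and
$b_3$ with a common initial point, each with image $g(T)$, such that
\[
e(b_j,b_i\vee b_k)>\e\quad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\]
\end{lemma}

\begin{proof}
Fix $o\in T$ and a homotopy $h_\theta:T\to T$, $\theta\in I$, that fixes $o$,
with $h_0$ constant and $h_1$ the identity. Choose a map $u:[0,\infty)\to T$
such that $u(1)=o$, $u([0,1])=T$, and each member of a countable uniformly dense
set of paths in $T$ occurs as a subpath of $u$. Define a ray $R^\theta$ by
\[
R^\theta(s)=
\begin{cases}
g(u(s)),& s\le1,\\
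g(h_\theta(u(s))),& s\ge1.
\end{cases}
\]
All the paths $R^\theta_n$ have image $g(T)$ and the same initial point. By
\eqref{lip}, $w(R^\theta)$ is continuous in $\theta$. Also $w(R^0)=0$.

We claim that $w(R^1)\ge64\e$. Otherwise $\sup_n e(R^1_n,R^1_m)<64\e$ for some
$m$. For every path $a$ in $T$, the choice of $u$ gives
$\inf_n e(g\circ a,R^1_n)=0$, and hence $e(g\circ a,R^1_m)\le64\e$. By
Proposition \ref{getsweep}, $X$ then has a $128\e$-sweep. This proves the claim.

Consequently, among the rays $R^\theta$ there are three, say $A$, $B$ and $C$,
with
\[
w(A)=4\e,\qquad w(B)=16\e,\qquad w(C)=64\e .
\]
We use Proposition \ref{escape} three times. A path that has already been chosen
is treated as an eventually constant ray.
\begin{itemize}
\item Since $64\e>34\e$, there is an initial part $b_3$ of $C$ with
$e(b_3,A_k\vee B_l)>\e$ for all $k$ and $l$.
\item Since $16\e>10\e$, there is an initial part $b_2$ of $B$ with
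$e(b_2,A_k\vee b_3)>\e$ for all $k$.
\item Since $4\e>2\e$, there is an initial part $b_1$ of $A$ with
$e(b_1,b_2\vee b_3)>\e$.
\end{itemize}
These three paths have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
By Theorem \ref{swept}, there is an $\e>0$ such that $X$ has no $128\e$-sweep.
Let $0<\delta<64\e$, take a $\delta$-model $(T,f,g)$ of $X$ with $T$ a tree, and
let $b_1$, $b_2$ and $b_3$ be given by Lemma \ref{three}. Form a simple triod
$Q$ from their domains $I_1$, $I_2$ and $I_3$ by identifying the initial points.
The three paths define a map $\beta$ of $Q$ onto $g(T)$. Put
\[
F=\{(s,t)\in Q\times Q:|\beta(s)-\beta(t)|>\e\}.
\]

Let $\{i,j,k\}=\{1,2,3\}$. By Proposition \ref{trace}(ii), there is a path $E_j$
in $F\cap(I_j\times(I_i\cup I_k))$ whose second coordinate runs from the free
end of $I_i$ to the free end of $I_k$. For each $i\ne j$, a part of $E_j$ lies
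in the rectangle $I_j\times I_i$ and joins its horizontal sides. A part of
$E_i^{-1}$ lies in the same rectangle and joins its vertical sides. By (R1),
$E_j$ meets $E_i^{-1}$. Thus consecutive terms of the sequence
\[
E_1,\quad E_2^{-1},\quad E_3,\quad E_1^{-1},\quad E_2,\quad E_3^{-1}
\]
intersect. Their union $E$ is a continuum in $F$ with $E=E^{-1}$, and both its
projections are equal to $Q$.

Let $Z$ be a limit of the continua $(\beta\times\beta)(E)$ as $\delta\to0$.
Since $d_H(g(T),X)\le\delta$, we have $Z\subset X\times X$ and $\pi_1(Z)=X$.
Moreover, $Z=Z^{-1}$, and $|x-y|\ge\e$ for all $(x,y)\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ have surjective span zero. By Proposition \ref{treelike}, $X$ is
tree-like. If $X$ did not have semispan zero, Theorem \ref{sym} would give an
off-diagonal continuum with both projections equal to $X$. So the weakest of the
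four conditions implies the strongest.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bellamy}
D.~P.~Bellamy, \emph{A tree-like continuum without the fixed-point property},
Houston J. Math. \textbf{6} (1980), 1--13.

\bibitem{cc}
J.~H.~Case and R.~E.~Chamberlin, \emph{Characterizations of tree-like continua},
Pacific J. Math. \textbf{10} (1960), 73--84.

\bibitem{houston}
H.~Cook, W.~T.~Ingram and A.~Lelek, \emph{A list of problems known as Houston
problem book}, in Continua with the Houston problem book (H.~Cook et al., eds.),
Marcel Dekker, New York, 1995.

\bibitem{davis}
J.~F.~Davis, \emph{The equivalence of zero span and zero semispan},
Proc. Amer. Math. Soc. \textbf{90} (1984), 133--138.

\bibitem{hoehn}
L.~C.~Hoehn, \emph{A non-chainable plane continuum with span zero},
Fund. Math. \textbf{211} (2011), 149--174.

\bibitem{hk}
L.~C.~Hoehn and A.~Karassev, \emph{Equivalent metrics and the spans of graphs},
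Colloq. Math. \textbf{114} (2009), 135--153.

\bibitem{ho16}
L.~C.~Hoehn and L.~G.~Oversteegen, \emph{A complete classification of
homogeneous plane continua}, Acta Math. \textbf{216} (2016), 177--216.

\bibitem{ho20}
\bysame, \emph{A complete classification of hereditarily equivalent plane
continua}, Adv. Math. \textbf{368} (2020); arXiv:1812.08846.

\bibitem{hw}
W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press,
Princeton, 1941.

\bibitem{ingram}
W.~T.~Ingram, \emph{An atriodic tree-like continuum with positive span},
Fund. Math. \textbf{77} (1972), 99--107.

\bibitem{kkt}
H.~Kato, A.~Koyama and E.~D.~Tymchatyn, \emph{Mappings with zero surjective
span}, Houston J. Math. \textbf{17} (1991), 325--333.

\bibitem{kur}
K.~Kuratowski, \emph{Topology}, Vol.~II, Academic Press, New York, 1968.

\bibitem{lelek64}
A.~Lelek, \emph{Disjoint mappings and the span of spaces},
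Fund. Math. \textbf{55} (1964), 199--214.

\bibitem{lelek77}
\bysame, \emph{On the surjective span and semispan of connected metric spaces},
Colloq. Math. \textbf{37} (1977), 35--45.

\bibitem{mact}
T.~Ma\'ckowiak and E.~D.~Tymchatyn, \emph{Continuous mappings on continua II},
Dissertationes Math. \textbf{225} (1984).

\bibitem{minc}
P.~Minc, \emph{A hereditarily indecomposable tree-like continuum without the
fixed point property}, Trans. Amer. Math. Soc. \textbf{352} (2000), 643--654;
arXiv:math/9806092.

\bibitem{mt}
P.~Minc and W.~R.~R.~Transue, \emph{A transitive map on $[0,1]$ whose inverse
limit is the pseudoarc}, Proc. Amer. Math. Soc. \textbf{111} (1991), 1165--1170.

\bibitem{ot82}
L.~G.~Oversteegen and E.~D.~Tymchatyn, \emph{Plane strips and the span of
continua (I)}, Houston J. Math. \textbf{8} (1982), 129--142.

\bibitem{ot84}
\bysame, \emph{On span and weakly chainable continua},
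Fund. Math. \textbf{122} (1984), 159--174.

\end{thebibliography}

\end{document}
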